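# Critical well-posedness and scattering for the generalized Zakharov–Kuznetsov equation, including $L^2(\mathbb R^4)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generalized Zakharov–Kuznetsov equation on $\mathbb R^d$, $d\ge3$, is well-posed in the scaling-critical Sobolev space whenever the critical index is nonnegative. Large data give local solutions. Small data give global solutions, which scatter. This includes the mass-critical quadratic equation in $L^2(\mathbb R^4)$, with no symmetry assumption.

## 1. Introduction

Let $k\ge1$ be an integer and write $z=(x,y)\in\mathbb R\times\mathbb R^{d-1}$. We study
$$\partial_tu+\partial_x\Delta u\pm\partial_x(u^{k+1})=0,\qquad u(0)=u_0. \tag{1.1}$$
The scaling-critical Sobolev index is $s_c=\frac d2-\frac2k$. For $d\ge3$, the best previous results known to me are the following.

| Range | Result |
|---|---|
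| $k\ge4$, $d\ge4$ | Local well-posedness for $s>s_c$ (Linares–Ramos [LR]) |
| $k=3$, $d\ge4$ | Local well-posedness for $s>s_c+\frac32$ [LR] |
| $k\ge3$, $d=3$ | Local and small-data global well-posedness at $s=s_c$, also in Besov spaces (Grünrock [G]) |
| $k=2$, $d\ge3$ | Small-data global well-posedness in $H^{s_c}$ (Kinoshita [K2]) |
| $k=1$, $d\ge3$ | Local well-posedness for $s>s_c$ (Herr–Kinoshita [HK1]) |
| $k=1$, $d\ge6$ | Small-data scattering in $\dot H^{s_c}$ (Herr–Kinoshita [HK2]) |
| $k=1$, $d=5$ | Small-data scattering in $\dot B^{1/2}_{2,1}$, or in $\dot H^{1/2}$ for data radial in $y$ [HK2] |
| $k=1$, $d=4$ | Small-data scattering in $L^2$ for data radial in $y$ [HK2] |

It is noted in [HK2] that radiality can be weakened to additional angular regularity.

Let $U(t)=e^{-t\partial_x\Delta}$. Fix a nonnegative $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{N\in2^{\mathbb Z}}\varphi(r/N)=1$ for $r>0$, and put $P_N=\varphi(|D|/N)$.

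**Theorem 1.** *Let $d\ge3$ and $s_c\ge0$, that is, $(d,k)\ne(3,1)$. Let $\mathcal H$ be either $\dot H^{s_c}(\mathbb R^d)$ or $H^s(\mathbb R^d)$ with $s\ge s_c$. There are $\theta,\varepsilon_0>0$ with the following property. Suppose that $u_0\in\mathcal H$, $0<T\le\infty$, and*
$$[u_0]_T:=\sup_NN^{s_c}\min(1,TN^3)^\theta\|P_Nu_0\|_2\le\varepsilon_0 .$$
*Then (1.1) has a solution $u\in C((-T,T);\mathcal H)$, unique in the space $X_T$ of Section 2. The map $u_0\mapsto u$ is Lipschitz on $\mathcal H$-bounded sets of such data. In particular:*

1. *Equation (1.1) is locally well-posed for arbitrary data in $\dot H^{s_c}$ and in $H^{s_c}$.*
2. *It is locally well-posed in $H^s$ for every $s>s_c$, with $T=T(\|u_0\|_{H^s})$.*
3. *If $u_0\in\mathcal H$ and $\|u_0\|_{\dot B^{s_c}_{2,\infty}}=[u_0]_\infty\le\varepsilon_0$, the solution is global. There are then $u_\pm\in\mathcal H$ with $\|u(t)-U(t)u_\pm\|_{\mathcal H}\to0$ as $t\to\pm\infty$.*

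**What is new.**

- For $k\ge4$ and $d\ge4$, the main theorem of [LR] is extended to the endpoint, with global existence and scattering for small data.
- For $k=3$ and $d\ge4$, the threshold drops by $\frac32$ derivatives to $s_c$. This settles the case left open in [LR].
- For $k=1$, we obtain scattering for all small data in $L^2(\mathbb R^4)$ and in $\dot H^{1/2}(\mathbb R^5)$. This removes the radial and Besov restrictions of [HK2].

The critical problem for $(d,k)=(3,1)$, where $s_c=-\frac12$, is not treated here.

The index $s_c$ is optimal for Picard iteration. Take $f\neq0$ with $\hat f\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and let $f_N=N^{2/k}f(N\cdot)$. Then $\|f_N\|_{H^s}\sim N^{s-s_c}$. At a suitable time $t_0N^{-3}$, the first nonlinear iterate has $H^s$ norm $\gtrsim N^{s-s_c}$. If $s<s_c$, this is not $O(\|f_N\|_{H^s}^{k+1})$.

**Method.** For $k\ge2$ we use Strichartz estimates with $x$ as the evolution variable, in the spirit of Kenig–Ponce–Vega [KPV]. The case $k=1$ is harder. The symbol is
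$$\omega(\zeta)=\xi(\xi^2+|\eta|^2),\qquad \zeta=(\xi,\eta)\in\mathbb R\times\mathbb R^{d-1}.$$
Its Hessian degenerates on $\{\xi=0\}$ and on the cone $\{|\eta|^2=3\xi^2\}$. In four dimensions the natural $L^3$ Strichartz estimate loses a power of the distance to these sets.

We show that the resonant convolution *gains* a small power of that distance (Section 5). This uses the nonlinear Loomis–Whitney inequality [BCW, BHT], which was applied to the subcritical problem in [K1, HK1]. A Cotlar–Stein argument then transfers the gain to the critical function space and reduces the Strichartz loss to a logarithm (Section 4).

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Reduction to a multilinear estimate

We use the adapted $V^2$ space of [KT, HHK]. Let $V$ consist of the right-continuous functions $u:\mathbb R\to L^2$ for which
$$\|u\|_V=\sup_t\|u(t)\|_2+\sup_{t_0<\dots<t_J}\Big(\sum_i\|U(-t_i)u(t_i)-U(-t_{i-1})u(t_{i-1})\|_2^2\Big)^{1/2}<\infty .$$
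This is a Banach space, and $U(-t)u(t)$ has limits at $\pm\infty$. Bounded spatial Fourier multipliers and the time cutoffs $1_{[a,b)}$ act boundedly on $V$.

A *$J$-step wave* is a function $\sum_{i=1}^J1_{I_i}(t)U(t)f_i$. Here the $I_i$ are disjoint intervals of the form $[a,b)\cap\mathbb R$, possibly unbounded. Its $V$ norm is $\lesssim(\sum_i\|f_i\|_2^2)^{1/2}$.

We recall a decomposition from [KT]. If $\|u\|_V\le1$, then
$$u=\sum_{n\ge0}u^{(n)},\qquad u^{(n)}\text{ is an }O(4^n)\text{-step wave},\qquad \sup_t\|u^{(n)}(t)\|_2\lesssim2^{-n}. \tag{2.1}$$
To see this, stop $U(-t)u(t)$ each time it has moved by $2^{-n}$ since the last stop. There are at most $4^n$ stops, and they define a step approximation with error at most $2^{-n}$. Now take differences of consecutive approximations. Spatial Fourier supports are preserved.

**Proposition 2.** *Let $(d,k)$ be as in Theorem 1. There is $c>0$ such that the following holds. Let $N_0\ge\dots\ge N_{k+1}$ be dyadic. Let $u_j\in V$ have bounded time support and Fourier support in $\{N_j/2\le|\zeta|\le2N_j\}$. Then, for every $i$,*
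$$\Big|\iint\partial_xu_i\prod_{j\ne i}u_j\,dz\,dt\Big|\lesssim\prod_{j=2}^{k+1}N_j^{s_c}\Big(\frac{N_j}{N_0}\Big)^c\ \prod_{j=0}^{k+1}\|u_j\|_V. \tag{2.2}$$

The integral vanishes unless $N_0\sim N_1$. The estimate is invariant under dyadic rescaling.

*Proof of Theorem 1, assuming Proposition 2.* Take $c\le2/k$ and $\theta=c/6$. Put $w_N=N^{s_c}$ if $\mathcal H=\dot H^{s_c}$, and $w_N=(1+N)^s$ if $\mathcal H=H^s$. Define
$$\|u\|_X^2=\sum_Nw_N^2\|P_Nu\|_V^2,\qquad \|u\|_{Y_T}=\sup_NN^{s_c}\min(1,TN^3)^\theta\|P_Nu\|_V .$$
Let $X$ be the Banach space of $u\in C(\mathbb R;\mathcal H)$ with $\|u\|_X<\infty$. Let $X_T$ be the space of their restrictions to $(-T,T)$. For functions in $X$ with finitely many dyadic pieces, set
$$\mathcal N_T(u_1,\dots,u_{k+1})(t)=\int_0^t1_{[-T,T)}(t')\,U(t-t')\partial_x(u_1\cdots u_{k+1})(t')\,dt'.$$

If time is restricted to $[-T,T)$, Bernstein's inequality bounds the left side of (2.2) by
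$$CTN_0\prod_{j\ge2}N_j^{d/2}\prod_j\|u_j\|_V=CTN_0^3\prod_{j\ge2}N_j^{s_c}(N_j/N_0)^{2/k}\prod_j\|u_j\|_V .$$
In that case we may therefore insert the factor $\min(1,TN_0^3)$ in (2.2).

The $V$ norm of a Duhamel integral is bounded by testing its source against step waves with bounded time support and $\sum\|f_i\|_2^2\le1$. Hence, for $L_1\ge\dots\ge L_{k+1}$,
$$\|P_N\mathcal N_T(P_{L_1}u_1,\dots,P_{L_{k+1}}u_{k+1})\|_V\lesssim\Big(\frac N{L_1}\Big)^c\min(1,TL_1^3)\prod_{j\ge2}L_j^{s_c}\Big(\frac{L_j}{L_1}\Big)^c\prod_{j\ge1}\|P_{L_j}u_j\|_V.$$
Indeed, a nonzero term has either $N\ge L_2$ and $N\sim L_1$, or $N<L_2\sim L_1$. In the second case we use $N^{s_c}\le L_2^{s_c}$.

Since $k\theta\le1$,
$$\min(1,TL_1^3)\le\prod_{j\ge2}(L_1/L_j)^{c/2}\min(1,TL_j^3)^\theta .$$
Summing over the lower frequencies gives
$$\|P_N\mathcal N_T(u_1,\dots,u_{k+1})\|_V\lesssim\sum_j\Big(\prod_{i\ne j}\|u_i\|_{Y_T}\Big)\sum_{L\gtrsim N}(N/L)^c\|P_Lu_j\|_V.$$
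By Young's inequality, uniformly in $T$,
$$\|\mathcal N_T(u_1,\dots,u_{k+1})\|_{Y_T}\lesssim\prod_j\|u_j\|_{Y_T},\qquad \|\mathcal N_T(u_1,\dots,u_{k+1})\|_X\lesssim\sum_j\|u_j\|_X\prod_{i\ne j}\|u_i\|_{Y_T}. \tag{2.3}$$

Thus $\mathcal N_T$ extends to $X^{k+1}$ by density. We have $\dot H^{s_c}\subset L^{dk/2}$ and $dk/2\ge k+1$, so the products converge as distributions. Consequently, for $u\in X$, equation (1.1) on $(-T,T)$ is equivalent to $u=U(t)u_0\mp\mathcal N_T(u,\dots,u)$ on that interval.

*Existence.* Suppose $\|u_0\|_{\mathcal H}\le\rho$, and give $X$ the equivalent norm $\|u\|_{Y_T}+\varepsilon_0\rho^{-1}\|u\|_X$. By (2.3), $\mathcal N_T$ is bounded in this norm, independently of $\rho$, $T$ and $\varepsilon_0$. The free solution has norm $O(\varepsilon_0)$. For small $\varepsilon_0$, the contraction principle gives existence and Lipschitz dependence.

*Uniqueness.* Every $u\in X$ satisfies $\|u\|_{Y_{T'}}\to0$ as $T'\to0$. Given two solutions with the same datum, restrict their difference to $[-T',T']$ and extend it by free solutions. The first bound in (2.3) shows that this function vanishes for small $T'$. Time translation and continuity give uniqueness on $(-T,T)$.

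*Statements 1–3.* We have $[u_0]_T\to0$ as $T\to0$ for each $u_0\in\dot H^{s_c}$. Also $[u_0]_T\lesssim T^{\min(\theta,(s-s_c)/3)}\|u_0\|_{H^s}$. Finally, if $T=\infty$, each $U(-t)P_Nu(t)$ converges as $t\to\pm\infty$, and dominated convergence in $N$ gives scattering. ∎

## 3. Proposition 2 for $k\ge2$

**Lemma 3.** *Let $d\ge3$, $2<p,q<\infty$ and $\frac1p+\frac1q\le\frac12$. If $u\in V$ has Fourier support in $\{N/2\le|\zeta|\le2N\}$, then*
$$\|u\|_{L^p_xL^q_{y,t}}\lesssim N^{\frac d2-\frac1p-\frac{d+2}q}\|u\|_V .$$

*Proof.* By scaling, take $N=1$. Let $\chi$ be a smooth annular cutoff equal to one on the Fourier support, and set
$$K(t,z)=\int e^{i(t\omega(\zeta)+z\cdot\zeta)}\chi(\zeta)^2\,d\zeta .$$
The Hessian
$$\nabla^2\omega=\begin{pmatrix}6\xi&2\eta^{\mathsf T}\\2\eta&2\xi I_{d-1}\end{pmatrix}$$
has rank at least two for $\zeta\ne0$. Littman's theorem [L] says that a smooth compactly supported density on a hypersurface with at least two nonzero principal curvatures has Fourier decay of order one. Hence $|K(t,z)|\lesssim\langle x\rangle^{-1}$.

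Next, $\partial_\xi\omega=3\xi^2+|\eta|^2\sim1$ on the support of $\chi$. Changing variables from $\xi$ to $\omega$ shows that, for fixed $x$, the Fourier transform of $K$ in $(t,y)$ is bounded. By interpolation, convolution with $K(\cdot,x,\cdot)$ maps $L^{q'}_{y,t}$ to $L^q_{y,t}$ with norm
$$\lesssim\langle x\rangle^{-(1-2/q)}\le|x|^{-2/p}.$$
The Hardy–Littlewood–Sobolev inequality in $x$ and a $TT^*$ argument prove the lemma for free solutions.

Let $r=\min(p,q)>2$. Since the steps have disjoint time supports, Minkowski's inequality bounds the $L^p_xL^q_{y,t}$ norm of a step wave by $C(\sum\|f_i\|_2^r)^{1/r}$. Now use (2.1) and $\sum_n4^{n/r}2^{-n}<\infty$. ∎

For $k\ge2$, choose
$$p=4(d+1),\qquad \frac1q=\frac12-\frac1p,\qquad \frac ka=1-\frac2p,\qquad \frac kb=\frac2p .$$
Then $2<a,b<\infty$ and $\frac1a+\frac1b=\frac1k\le\frac12$. Lemma 3 gives
$$\|u_j\|_{L^p_xL^q_{y,t}}\lesssim N_j^{-3/4}\|u_j\|_V\quad(j=0,1),\qquad \|u_j\|_{L^a_xL^b_{y,t}}\lesssim N_j^{s_c+\frac1{2k}}\|u_j\|_V\quad(j\ge2).$$
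The derivative costs $O(N_0)$, and $N_0\sim N_1$. Hölder's inequality gives (2.2) with $c=\frac1{2k}$.

## 4. A transference lemma

From now on $k=1$ and $d\ge4$. We index the three functions by $1,2,3$. For $\zeta_1+\zeta_2+\zeta_3=0$, put
$$\Omega=\sum_j\omega(\zeta_j)=3\xi_1\xi_2\xi_3+\sum_j\xi_j|\eta_j|^2,$$
$$\Lambda_\sigma(g_1,g_2,g_3)=\iint\delta(\Omega-\sigma)\prod_jg_j(\zeta_j)\,d\zeta_1d\zeta_2\qquad(g_j\ge0,\ \sigma\in\mathbb R).$$
We work only where all $\xi_j\ne0$. There $\nabla\Omega\ne0$: this follows from (5.3) below if some $\eta_j\neq0$, and by differentiating $\xi_1\xi_2\xi_3$ otherwise. So the measure $\delta(\Omega-\sigma)$ is well defined.

**Lemma 4.** *Let $\chi_1,\chi_2,\chi_3\in C_c^\infty(\{\xi\ne0\})$ be even, with $0\le\chi_j\le1$. Assume:*

*(a) $\Lambda_\sigma(g_1,g_2,g_3)\le A\prod\|g_j\|_2$ for all $\sigma$ and all $g_j\ge0$ supported in $\operatorname{supp}\chi_j$;*

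*(b) $\|U(t)\chi_j(D)^2\|_{L^1\to L^\infty}\le B|t|^{-2}$ for $j=1,2,3$.*

*Then*
$$\Big|\iint\prod_j\chi_j(D)u_j\,dz\,dt\Big|\lesssim A\log^4\Big(2+\frac{B^{1/2}}A\Big)\prod_j\|u_j\|_V .$$

*Proof.* Denote the integral by $\mathcal I(u_1,u_2,u_3)$.

**Step 1: two free waves and a step wave.** Let $u_1=U(t)f$, let $u_2=U(t)g$ with $\|g\|_2=1$, and let $u_3=\sum_{i\le J}1_{I_i}U(t)f_i$. Write $\mathbf f=(f_i)$. We claim that
$$|\mathcal I(u_1,u_2,u_3)|\lesssim A\log(2+JB^{1/2}/A)\,\|f\|_2\|\mathbf f\|_{\ell^2L^2}. \tag{4.1}$$

Define $\mathcal E_1f=\chi_1(D)u_1$, $\mathcal E_3\mathbf f=\chi_3(D)u_3$ and $v=\chi_2(D)u_2$. Interpolating (b) with the $L^2$ bound gives, for $j=1,3$,
$$\|\mathcal E_j\mathcal E_j^*F(t)\|_3\le B^{1/3}\int|t-t'|^{-2/3}\|F(t')\|_{3/2}\,dt'. \tag{4.2}$$
By Hardy–Littlewood–Sobolev, $\mathcal E_j$ maps into $L^3_{t,z}$ with norm $O(B^{1/6})$. Likewise $\|v\|_{L^3_{t,z}}\lesssim B^{1/6}$.

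Let $Z$ consist of $0$ and the finite endpoints of the $I_i$. For dyadic $\tau$, put
$$\psi_\tau(t)=\varphi(\operatorname{dist}(t,Z)/\tau),\qquad S_\tau=\mathcal E_3^*\,\psi_\tau v\,\mathcal E_1:L^2\to\ell^2L^2 .$$
We have $\sum_\tau\psi_\tau=1$ off $Z$, and $\mathcal E_3$ commutes with complex conjugation. Hence $\mathcal I=\sum_\tau\langle S_\tau f,\bar{\mathbf f}\rangle$.

We first bound one $S_\tau$. The support of $\psi_\tau$ meets each $I_i$ in measure $O(\tau)$ and avoids its endpoints. Thus $\phi(t)=\psi_\tau(t)\sum_i1_{I_i}(t)f_i$ is Lipschitz, and
$$\tau^{-1/2}\|\phi\|_{L^2_{t,z}}+\tau^{1/2}\|\partial_t\phi\|_{L^2_{t,z}}\lesssim\|\mathbf f\|_{\ell^2L^2}.$$
Let $F_\sigma=\int e^{it\sigma}\phi(t)\,dt$. By Cauchy–Schwarz and Plancherel, $\int\|F_\sigma\|_2\,d\sigma\lesssim\|\mathbf f\|_{\ell^2L^2}$. Taking spatial Fourier transforms and using the coarea formula and (a), we get
$$|\langle S_\tau f,\bar{\mathbf f}\rangle|\lesssim\int\Lambda_\sigma\big(|\chi_1\hat f|,|\chi_2\hat g|,|\chi_3\widehat{F_\sigma}|\big)\,d\sigma\lesssim A\|f\|_2\|\mathbf f\|_{\ell^2L^2}.$$
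So $\|S_\tau\|\lesssim A$.

Now let $\tau\ge8\tau'$. The supports of $\psi_\tau$ and $\psi_{\tau'}$ are at distance at least $\tau/4$. Their measures are $O(J\tau)$ and $O(J\tau')$. By (4.2) and Hölder's inequality,
$$\|\psi_\tau\mathcal E_j\mathcal E_j^*\psi_{\tau'}\|_{L^{3/2}\to L^3}\lesssim B^{1/3}\tau^{-2/3}(J\tau)^{1/3}(J\tau')^{1/3}.$$
Multiplication by $v$ maps $L^3$ to $L^{3/2}$ with norm $O(B^{1/6})$. Therefore
$$\|S_\tau S_{\tau'}^*\|+\|S_\tau^*S_{\tau'}\|\lesssim BJ^{2/3}(\tau'/\tau)^{1/3}.$$

The Cotlar–Stein lemma [S, Chapter VII] says that if $\|S_{2^i}S_{2^j}^*\|$ and $\|S_{2^i}^*S_{2^j}\|$ are at most $\gamma(i-j)^2$, then every finite sum of the $S_\tau$ has norm at most $\sum_\ell\gamma(\ell)$. Here we may take
$$\gamma(\ell)=C\min\big(A,\,B^{1/2}J^{1/3}2^{-|\ell|/6}\big)\quad(|\ell|\ge3),\qquad\gamma(\ell)=CA\quad(|\ell|<3).$$
Summing in $\ell$ proves (4.1).

**Step 2: three step waves.** Let $u_j$ have $J_j$ steps, each of $L^2$ norm at most one. By symmetry, assume $J_3\ge J_1,J_2$. Split $\mathbb R$ into $O(J_1+J_2)$ intervals $I$ on which $u_1$ and $u_2$ are free waves. If $1_Iu_3$ has $J_I$ steps, then $\sum_IJ_I\lesssim J_3$. Hence $\sum_IJ_I^{1/2}\lesssim((J_1+J_2)J_3)^{1/2}$. Applying (4.1) on each $I$ gives
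$$|\mathcal I(u_1,u_2,u_3)|\lesssim A\log(2+J_3B^{1/2}/A)\,(J_1J_2J_3)^{1/2}.$$

**Step 3: general functions.** Normalize $\|u_j\|_V=1$ and apply (2.1). The $L^3$ bound for free waves gives
$$\|\chi_j(D)u_j^{(n_j)}\|_{L^3_{t,z}}\lesssim B^{1/6}4^{n_j/3}2^{-n_j}=B^{1/6}2^{-n_j/3}.$$
Put $L=\log(2+B^{1/2}/A)$ and $n=n_1+n_2+n_3$. Step 2 and Hölder's inequality give
$$|\mathcal I(u_1^{(n_1)},u_2^{(n_2)},u_3^{(n_3)})|\lesssim\min\big(A(L+n),\,B^{1/2}2^{-n/3}\big).$$
The sum over $n_1,n_2,n_3$ is $O(AL^4)$. ∎

Step 3 follows the logarithmic interpolation argument of [HHK].

## 5. The resonant convolution

Let $0<M_j,\nu_j\le\frac12$ and $0<\lambda\le1$. In this section the $g_j$ are supported so that every contributing triple satisfies
$$|\zeta_j|\le\tfrac1{16},\qquad\max_j|\zeta_j|\sim1,\qquad\min_j|\zeta_j|\lesssim\lambda,\qquad|\xi_j|\sim M_j.$$
If $d=4$, we also assume $\big|3\xi_j^2-|\eta_j|^2\big|\lesssim\nu_j$. Put $M=\max M_j$ and $m=\min M_j$. Put $\nu=\min\nu_j$ if $d=4$, and $\nu=1$ if $d\ge5$.

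**Proposition 5.** *There is $c>0$ such that, uniformly in $\sigma$,*
$$\Lambda_\sigma(g_1,g_2,g_3)\lesssim M^{-1}\lambda^{\frac{d-4}2}(m\nu)^c\prod_j\|g_j\|_2 .$$

### 5.1. Tools

We use the nonlinear Loomis–Whitney inequality in the following form [BHT, Corollary 1.6]. Let $\phi_1,\phi_2,\phi_3$ have bounded $C^2$ norms on fixed large dilates of squares $Q_j\subset\mathbb R^2$. Suppose the determinant of the three vectors $(1,\nabla\phi_j(\alpha_j))$ has modulus at least $\gamma$ for all $\alpha_j$ in these dilates. If the side lengths are at most a small constant times $\gamma$, then
$$\int_{\alpha_j\in Q_j,\ \sum\alpha_j=0}\delta\Big(\sum_j\phi_j(\alpha_j)-\sigma\Big)\prod_jg_j(\alpha_j)\lesssim\gamma^{-1/2}\prod_j\|g_j\|_{L^2(Q_j)}. \tag{5.1}$$

**Lemma 6.** *Let $\phi_j$ be real polynomials on $\mathbb R^n$, $n\ge2$, of degree at most three and with bounded coefficients. Let $E$ be a set of triples with $|\alpha_j|\le1$ and $\sum\alpha_j=0$, on which*
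$$G:=\big|(\nabla\phi_1(\alpha_1)-\nabla\phi_3(\alpha_3))\wedge(\nabla\phi_2(\alpha_2)-\nabla\phi_3(\alpha_3))\big|\ge\gamma.$$
*Tile $\mathbb R^n$ by a grid of cubes of side $\epsilon\le c_0\gamma$, where $c_0$ is a small constant. Let $\mathcal T$ be the set of triples of cubes whose product meets $E$. Then*
$$\int_E\delta\Big(\sum_j\phi_j(\alpha_j)-\sigma\Big)\prod_jg_j(\alpha_j)\lesssim\epsilon^{\frac{n-2}2}\gamma^{-\frac12}\sum_{\mathcal T}\prod_j\|g_j\|_{L^2(Q_j)}.$$
*If each cube occurs as $Q_3$ in at most $\mathcal K$ triples, the last sum is $\lesssim\mathcal K^{1/2}\prod\|g_j\|_2$.*

*Proof.* For each triple in $\mathcal T$, one $2\times2$ minor of the wedge has modulus $\gtrsim\gamma$ throughout the dilated cubes. Freeze the other $n-2$ coordinates and apply (5.1). Cauchy–Schwarz in the frozen coordinates gives the factor $\epsilon^{(n-2)/2}$. The last claim also follows from Cauchy–Schwarz, since two cubes of a triple determine the third up to $O(1)$ choices. ∎

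We also use two elementary facts about a real polynomial $P$ of one variable.

- **(F1)** If $\deg P\le2$, then $\{|P|\le\alpha,\ |P'|\ge\beta\}$ lies in two intervals of length $2\alpha/\beta$.
- **(F2)** If $\deg P\le4$ and some coefficient has modulus at least $\beta$, then $\{|p|\le C:|P(p)|\le\alpha\}$ lies in $O(1)$ intervals of length $O((\alpha/\beta)^{1/4})$.

The first follows from monotonicity. The second follows from Lagrange interpolation on each component of the set.

### 5.2. Geometry

Fix $\sigma$. For dyadic $R,h\le1$, let $E_{R,h}$ be the set of contributing triples with
$$\Omega=\sigma,\qquad R/2<\max_j|\eta_j|\le R,\qquad hR^2/2<|\eta_1\wedge\eta_2|\le hR^2 .$$
The definition is symmetric, because $\eta_1\wedge\eta_2=\eta_2\wedge\eta_3=\eta_3\wedge\eta_1$. The omitted set $\{\eta_1\wedge\eta_2=0\}$ has codimension at least two and carries no mass. If $E_{R,h}$ is nonempty, then $hR\lesssim\lambda$. Let $A_{R,h}$ be the norm on $L^2\times L^2\times L^2$ of the part of $\Lambda_\sigma$ carried by $E_{R,h}$.

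Put $v_j=\xi_j\eta_j$. Since $\sum\xi_j=0$ and $\sum\eta_j=0$,
$$(v_1-v_3)\wedge(v_2-v_3)=(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1)\,\eta_1\wedge\eta_2=-\tfrac12\Big(\sum_j\xi_j^2\Big)\eta_1\wedge\eta_2, \tag{5.2}$$
$$\begin{pmatrix}v_1-v_3\\v_2-v_3\end{pmatrix}=\begin{pmatrix}-\xi_2&\xi_3\\\xi_3&-\xi_1\end{pmatrix}\begin{pmatrix}\eta_1\\\eta_2\end{pmatrix}. \tag{5.3}$$
The matrix in (5.3) has determinant $-\frac12\sum\xi_j^2$. Thus on $E_{R,h}$ one of the differences $|v_i-v_j|$ is $\gtrsim MR$. By the triangle inequality, two of them are. Also, two of the $|\eta_j|$ are $\gtrsim R$.

After splitting $E_{R,h}$ into three parts and relabelling, we may therefore assume in Lemmas 7 and 8 that
$$|\eta_3|\gtrsim R,\qquad|\xi_1\eta_1-\xi_2\eta_2|\gtrsim MR. \tag{5.4}$$

### 5.3. The basic bound

**Lemma 7.** $A_{R,h}\lesssim M^{-1}(hR)^{\frac{d-4}2}R^{-1/2}\min(m,R^2)^{1/2}$.

*Proof.* First fix the $\xi_j$ and estimate the integral in the $\eta_j$. Dividing $\xi_j$ by $M$ and $\eta_j$ by $R$ reduces this integral to the case $M=R=1$, and multiplies its norm by $M^{-1}R^{(d-5)/2}$. The constraint takes the form $\sum\xi_j|\eta_j|^2=\sigma'$.

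Apply Lemma 6 with $n=d-1$ and $\phi_j=\xi_j|\eta|^2$. By (5.2) we may take $\gamma\sim\epsilon\sim h$. We claim that $\mathcal K=O(1)$. This is clear unless $h$ is small.

Fix $Q_3$, and let $re\in Q_3$ be the third point of some triple in the region, with $|e|=1$ and $r\sim1$. Every triple in the region with $\eta_3\in Q_3$ satisfies
$$\eta_1=qe+O(h),\qquad\eta_2=-(q+r)e+O(h)$$
for some $q=O(1)$. The polynomial
$$P(q)=\xi_1q^2+\xi_2(q+r)^2+\xi_3r^2-\sigma'$$
satisfies $|P(q)|\lesssim h$ there, and $|P'(q)|\gtrsim1$ by (5.4). The claim follows from (F1).

The integral in the $\eta_j$ is therefore bounded by
$$CM^{-1}R^{-1/2}(hR)^{\frac{d-4}2}\prod_j\|g_j(\xi_j,\cdot)\|_2 .$$
It vanishes unless $|3\xi_1\xi_2\xi_3-\sigma|\lesssim R^2$.

Split the remaining integral according to the ordering $|\xi_i|\ge|\xi_j|\ge|\xi_l|$. For fixed $\xi_j$, the variable $\xi_l$ lies in a set of measure $O(m)$. If $R$ is small, then $|\xi_i|\sim|\xi_j|\sim1$, and $\xi_i,\xi_l$ have opposite signs. Hence
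$$\Big|\frac{d}{d\xi_l}(\xi_1\xi_2\xi_3)\Big|=|\xi_j(\xi_i-\xi_l)|\gtrsim1.$$
By (F1), $\xi_l$ then also lies in a set of measure $O(R^2)$. This last bound is trivial if $R\sim1$. Cauchy–Schwarz gives the factor $\min(m,R^2)^{1/2}$. ∎

If $d\ge5$, sum first over $h\lesssim\lambda/R$ and then use $\sum_RR^{-1/2}\min(m,R^2)^{1/2}\lesssim m^{1/4}$. This proves Proposition 5 for $d\ge5$.

For $d=4$ we still need gains in $h$ and in $\nu$. Arbitrary polynomial losses in the parameters already controlled are acceptable. In the next two proofs, $a\lessapprox b$ means $a\le C\kappa^{-C}b$, with $\kappa$ specified in each proof.

### 5.4. Nearly collinear interactions

**Lemma 8.** *If $d=4$, then $A_{R,h}\lesssim(mR)^{-C}h^{1/32}$.*

*Proof.* Let $\kappa=mR$. By Lemma 7 we may assume $h\ll\kappa^2$. We use Lemma 6 with $n=4$ and $\phi_j=\omega$. By (5.2), $G\gtrsim\kappa^2h$ on $E_{R,h}$. Take $\epsilon$ to be a small constant times $\kappa^2h$.

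Fix $Q_3$, and let $\zeta^*=(a,re)\in Q_3$ be the third point of some triple in the region, with $|e|=1$. By (5.4), $r\gtrsim R$. For any triple in the region with $\zeta_3\in Q_3$, the vector $\eta_1$ is within $O(h)$ of $\mathbb Re$. We can therefore write
$$\zeta_1=-\tfrac12\zeta^*+(p,qe)+O(h),\qquad\zeta_2=-\tfrac12\zeta^*-(p,qe)+O(h),\qquad p,q=O(1).$$
Put $\Phi(p,q)=3ap^2+2rpq+aq^2$ and $\sigma'=\frac34\omega(\zeta^*)-\sigma$. Expanding gives $\Omega=\frac34\omega(\zeta^*)-\Phi+O(h)$. The constraint $\Omega=\sigma$ and (5.4) become
$$\Phi(p,q)=\sigma'+O(h),\qquad\tfrac12|\partial_q\Phi|=|rp+aq|\gtrsim\kappa. \tag{5.5}$$
By (F1), confining $p$ to an interval of length $h$ confines $\zeta_1$ to $\lessapprox1$ cubes. Hence, for fixed $Q_3$,
$$\text{a $p$-interval of length $\ell\ge h$ accounts for $\lessapprox\ell/h$ triples of cubes.} \tag{5.6}$$

On the part of the region where $G\ge h^{1/2}$, we use $\mathcal K\lessapprox h^{-1}$. Lemma 6 gives a bound $\lessapprox h\cdot h^{-1/4}\cdot h^{-1/2}=h^{1/4}$.

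Now consider the part where $G<h^{1/2}$. Up to errors $O(h)$, the vectors $\nabla\omega(\zeta_j)$ lie in the plane spanned by $(1,0)$ and $(0,e)$. In that basis,
$$\nabla\omega(\zeta_1)-\nabla\omega(\zeta_2)=-2\,(3ap+rq,\ rp+aq)+O(h),$$
$$\tfrac12\big(\nabla\omega(\zeta_1)+\nabla\omega(\zeta_2)\big)-\nabla\omega(\zeta_3)=\big(3p^2+q^2-\tfrac34(3a^2+r^2),\ 2pq-\tfrac32ar\big)+O(h).$$
Their determinant factors:
$$G=2\,|aq-rp|\,|3p^2-q^2+\mu|+O(h),\qquad\mu=\tfrac34(3a^2-r^2).$$
So one of the two factors is $O(h^{1/4})$.

*Case 1: $aq=rp+O(h^{1/4})$.* Multiplying the first relation in (5.5) by $a$ gives
$$3(a^2+r^2)p^2-a\sigma'=O(h^{1/4}).$$
The leading coefficient is $\gtrsim\kappa^2$.

*Case 2: $q^2=3p^2+\mu+O(h^{1/4})$.* Put $b=a\mu-\sigma'$. Then (5.5) gives $6ap^2+b=-2rpq+O(h^{1/4})$. Squaring and eliminating $q^2$ yields
$$16\mu p^4+(12ab-4r^2\mu)p^2+b^2=O(h^{1/4}).$$
The identity $(rp+aq)^2=a\Phi-\frac43\mu p^2$ and (5.5) give $\kappa^2\lesssim|b|+|\mu|+h$. Since $h\ll\kappa^2$, this quartic has a coefficient of modulus $\gtrsim\kappa^4$.

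In both cases the polynomial depends only on $\zeta^*$ and $\sigma$. By (F2), $p$ lies in $O(1)$ intervals of length $\lessapprox h^{1/16}$. By (5.6), $\mathcal K\lessapprox h^{-15/16}$. Lemma 6 with $\gamma\sim\kappa^2h$ gives a bound $\lessapprox h\cdot h^{-1/2}\cdot h^{-15/32}=h^{1/32}$. ∎

### 5.5. Interactions near the cone

**Lemma 9.** *If $d=4$, then $A_{R,h}\lesssim(mRh)^{-C}\nu^{1/11}$.*

*Proof.* Let $\kappa=mRh$, and write $O^*(b)$ for a quantity of modulus $\lessapprox b$. By symmetry, assume $\nu=\nu_1$. By Lemma 7 we may assume $\nu\le\kappa^{C_0}$ with $C_0$ large. It suffices to bound the integral in the $\eta_j\in\mathbb R^3$ for fixed $\xi_j$, since integration in the $\xi_j$ costs $O(1)$.

**Reduction to three shells.** We have $|\eta_1|^2=3\xi_1^2+O(\nu)$. Decompose $g_2$ into the shells $i\nu\le|\eta_2|^2<(i+1)\nu$. On the $i$-th shell, the constraint $\Omega=\sigma$ gives
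$$\xi_3|\eta_3|^2=\text{const}-i\nu\xi_2+O(\nu).$$
These shells for $\eta_3$ overlap $O(1/m)$ times. By Cauchy–Schwarz in $i$, we may assume that each $|\eta_j|^2$ is constant up to $O^*(\nu)$. Since $\sum\eta_j=0$, the same holds for each $\eta_i\cdot\eta_j$. The situation is now symmetric in the three indices.

Apply Lemma 6 with $n=3$, $\phi_j=\xi_j|\eta|^2$, $\gamma\sim\kappa^2$ and $\epsilon=\nu$. The integral is
$$\lessapprox\nu^{1/2}\sum_{\mathcal T}\prod_j\|g_j\|_{L^2(Q_j)}. \tag{5.7}$$
Identify cubes with their centres. The centres of a triple in $\mathcal T$ satisfy the same conditions on lengths and inner products. Their pairwise wedge products have modulus $\gtrsim\kappa^2$.

**Counting.** Let $\mathcal X,\mathcal Y,\mathcal Z$ be sets of cubes occurring in the three positions of $\mathcal T$. We claim that
$$\#\big(\mathcal T\cap(\mathcal X\times\mathcal Y\times\mathcal Z)\big)\lessapprox\nu^{-2/5}\big(|\mathcal X||\mathcal Y||\mathcal Z|\big)^{1/2}. \tag{5.8}$$
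We count common neighbours, as in the Kővári–Sós–Turán argument. Assume $|\mathcal X|\le|\mathcal Y|\le|\mathcal Z|$. Call $\alpha\in\mathcal X$ and $\beta\in\mathcal Y$ neighbours if they belong to a common triple. Let $I$ be the number of such pairs. The left side of (5.8) is $O(I)$.

The neighbours of $\alpha$ lie within $O^*(\nu)$ of a circle with axis $\mathbb R\alpha$ and radius between $c\kappa^2$ and $1$. Indeed, their component along $\alpha$ and their squared distance from $\mathbb R\alpha$ are determined up to $O^*(\nu)$, and that distance is $\gtrsim\kappa^2$.

Let $\alpha'\in\mathcal X$ and write $|\alpha\wedge\alpha'|=t\nu$. For a common neighbour $\beta$ of $\alpha$ and $\alpha'$, the product $\beta\cdot\alpha'$ is also determined up to $O^*(\nu)$. If $t\ge1$, this fixes one coordinate in the plane of the circle up to $O^*(1/t)$. That leaves at most two arcs of length $O^*(t^{-1/2})$. So, for every $t\ge0$, the number of common neighbours is
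$$\lessapprox\nu^{-1}(1+t)^{-1/2}.$$

All of $\mathcal X$ lies in one spherical shell of thickness $O^*(\nu)$ and radius $\gtrsim\kappa^2$. Hence, for fixed $\alpha$, at most $O^*((1+t)^2)$ centres $\alpha'$ satisfy $|\alpha\wedge\alpha'|\le t\nu$. Order the $\alpha'$ by the size of $|\alpha\wedge\alpha'|$. Cauchy–Schwarz then gives
$$I^2\le|\mathcal Y|\sum_{\alpha,\alpha'\in\mathcal X}\#\{\text{common neighbours}\}\lessapprox\nu^{-1}|\mathcal Y||\mathcal X|\sum_{i\le|\mathcal X|}i^{-1/4}\lesssim\nu^{-1}|\mathcal Y||\mathcal X|^{7/4}.$$
Combining this with $I\le|\mathcal X||\mathcal Y|$, we obtain
$$I=(I^2)^{2/5}I^{1/5}\lessapprox\nu^{-2/5}|\mathcal X|^{9/10}|\mathcal Y|^{3/5}\le\nu^{-2/5}\big(|\mathcal X||\mathcal Y||\mathcal Z|\big)^{1/2}.$$
This proves (5.8).

**Conclusion.** Normalize $\|g_j\|_2=1$. Since $|\mathcal T|\lesssim\nu^{-6}$, cubes with $\|g_j\|_{L^2(Q)}\le\nu^6$ contribute $O(1)$ to the sum in (5.7). Sort the other cubes into $O(\log(1/\nu))$ classes by the dyadic size of $\|g_j\|_{L^2(Q)}$, and apply (5.8) to each triple of classes. Then (5.7) is $\lessapprox\nu^{1/10}\log^3(1/\nu)\lesssim\nu^{1/11}$. ∎

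*Proof of Proposition 5 for $d=4$.* Since $\min(m,R^2)\le m^{1/3}R^{4/3}$, Lemmas 7–9 give
$$MA_{R,h}\lesssim\min\big\{(mR)^{1/6},\ (mR)^{-C}h^{1/32},\ (mRh)^{-C}\nu^{1/11}\big\}.$$
A geometric mean of the first two bounds, with a small weight on the second, gives $MA_{R,h}\lesssim(mRh)^{c'}$ for some $c'>0$. A geometric mean of this and the third bound gives $MA_{R,h}\lesssim(mRh\nu)^c$. Summing over dyadic $R,h\le1$ finishes the proof. ∎

## 6. Proposition 2 for $k=1$

Label the three functions and their frequencies by $j=1,2,3$. Rescale so that $\max N_j=2^{-6}$, and put $\lambda=\min N_j$. We must bound the integral in (2.2) by $C\lambda^{s_c+c}\prod\|u_j\|_V$, where $s_c=\frac{d-4}2$.

Choose $\tilde\varphi\in C_c^\infty((\frac14,4))$ with $0\le\tilde\varphi\le1$ and $\tilde\varphi=1$ on $[\frac12,2]$. Write $u_j=\sum\chi_j(D)u_j$, summing over dyadic $M_j$ and $\nu_j$, where
$$\chi_j(\zeta)=\tilde\varphi\Big(\frac{|\zeta|}{N_j}\Big)\varphi\Big(\frac{|\xi|}{M_j}\Big)\varphi\Big(\frac{|3\xi^2-|\eta|^2|}{\nu_j}\Big).$$
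If $d\ge5$, omit the last factor and the sum over $\nu_j$, and set $\nu_j=1$. The expansion converges boundedly in $L^2$ at each time. Since the time and frequency supports are bounded, it may be inserted in the integral. Nonzero terms have $m\lesssim\lambda$.

By Proposition 5, hypothesis (a) of Lemma 4 holds with
$$A=CM^{-1}\lambda^{s_c}(m\nu)^c.$$
We now verify hypothesis (b) with $B=C(m\nu)^{-C}$.

If $d\ge5$, we use the Schrödinger structure in $y$, as in [HK2]. For fixed $\xi$, the inverse Fourier transform of $\chi_j(\xi,\cdot)^2$ has $L^1$ norm $O(1)$. Therefore
$$\Big|\int e^{i(t\xi|\eta|^2+y\cdot\eta)}\chi_j^2\,d\eta\Big|\lesssim\min\big(1,|t\xi|^{-(d-1)/2}\big)\lesssim m^{-2}|t|^{-2}.$$
Integration in $\xi$ gives (b).

If $d=4$, then on $\operatorname{supp}\chi_j$,
$$|\det\nabla^2\omega|=16\xi^2\big|3\xi^2-|\eta|^2\big|\gtrsim\kappa:=m^2\nu.$$
Split $\chi_j^2$ into $O(\kappa^{-4})$ real smooth pieces $a$, supported in balls of radius $\ll\kappa$ and satisfying $|\partial^\beta a|\lesssim_\beta\kappa^{-|\beta|}$. On each ball, $|\nabla\omega(\zeta+w)-\nabla\omega(\zeta)|\gtrsim\kappa|w|$. All $\zeta$-derivatives of $\omega(\zeta+w)-\omega(\zeta)$ are $O(|w|)$. Five integrations by parts in $\zeta$ give
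$$\begin{aligned}\Big|\int e^{i(t\omega+z\cdot\zeta)}a\,d\zeta\Big|^2&\le\int\Big|\int e^{it(\omega(\zeta+w)-\omega(\zeta))}a(\zeta+w)a(\zeta)\,d\zeta\Big|\,dw\\&\lesssim\kappa^{-C}\int_{\mathbb R^4}(1+|tw|)^{-5}\,dw\lesssim\kappa^{-C}|t|^{-4}.\end{aligned}$$
Summing over the pieces gives (b).

Since $\lambda\gtrsim m$, we have $B^{1/2}/A\lesssim(m\nu)^{-C}$. The derivative $\partial_x$ costs $O(M)$. By Lemma 4, each term of the expansion is at most a constant times $\prod\|u_j\|_V$ times
$$\lambda^{s_c}(m\nu)^c\log^4\frac1{m\nu}\ \lesssim\ \lambda^{s_c+c/2}\prod_{j=1}^3(M_j\nu_j)^{c/12}.$$
The sum over the dyadic parameters converges. This proves Proposition 2 for $k=1$ and completes the proof of Theorem 1. ∎
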